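\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\p}{{\rm P}}
\newcommand{\E}{{\rm E}}
\newcommand{\kl}{{\rm kl}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{Marton's inner bound is not tight for\\ binary input broadcast channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Marton's inner bound can be strictly smaller than the capacity region of a 2-receiver broadcast channel with a binary input. In our first example both component channels are symmetric and have the same capacity, and coding over two letters improves on the bound. In our second example randomized time division fails to achieve the sum capacity. The counterexamples known previously have larger input alphabets. Neither of our examples has an input constraint, and the proofs are analytic.
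\end{abstract}

\section{Introduction}

Consider a sender with a binary input and two receivers $Y$ and $Z$. Suppose one receiver sees a binary symmetric channel (BSC) and the other a binary erasure channel. Nair \cite{nai09} showed that superposition coding then achieves the capacity region for all parameter values, because one receiver is always more capable or essentially less noisy than the other.

Now let each receiver see one of two BSCs, chosen at random and revealed to it, and let $Z$ also suffer erasures. Neither receiver need dominate. For symmetric channels of equal capacity, Marton's inner bound \cite{mar79} meets the UV outer bound only if one receiver is more capable \cite{gnsw13}, so the known converse does not apply.

For binary inputs Marton's region reduces to {\em randomized time division} \cite{hap79,gjnw13,agn19}, in which a common codeword decides which receiver each letter serves. Whether this is optimal has remained open. Geng, Gohari, Nair and Yu \cite{ggny14} proposed testing it against its multi-letter extensions. Extensive simulations found no improvement (see the account in \cite{hll26}), and a local form of tensorization holds when one factor has a binary input \cite{nai20}.

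Huang, Liu and Liu \cite{hll26} recently proved that Marton's bound is not tight in general. They find a ternary example with a fixed input distribution by computer search, and enlarge the alphabet to remove the constraint. They remark that counterexamples appear to need a non-binary input. The characterization of the capacity region by Salek and Smith \cite{sas26} has unbounded auxiliary alphabets and does not decide the binary case.

We show that two inputs are enough. Marton's bound fails for a symmetric channel of the kind described above (Theorem \ref{th:sym}). For an asymmetric binary input channel it fails even for the sum rate (Theorem \ref{th:sum}).

\subsection{Observation}

The following picture motivates the construction but is not used in the proofs. Take two nearly noiseless channels with noise of order $\eps$, and let $T$ be large. A transmitted $1$ gives each receiver a log-likelihood ratio of $\log(1/\eps)$ plus an excess. At $Z$ the excess is almost always $T/2$. At $Y$ it is $0$ or $2T$, with equal probabilities. An isolated $1$ is then more informative to $Y$ than to $Z$ only if its probability is below about $\eps e^{-T}$. A rare, very reliable output lets $Z$ win again at much smaller probabilities, so the letters that serve $Z$ are almost always $0$.

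On two such letters we occasionally send $11$, with probability $\eps^2e^{-1.45T}$, as extra information for $Y$. When this happens, $Z$ is left with $0.45T$ nats of uncertainty about it, and $Y$ with only $1.45T/4$ on average. This is a gain. The cost is that false alarms disturb the message of $Z$. However, one letter already brings the excess uncertainty of $Z$ about the other down to $0.95T$, which is below the threshold $T$. This makes the cost exponentially smaller than the gain.

\begin{remark}
The multi-letter test and the use of concave envelopes and supporting lines come from \cite{ggny14,agn19}. What is new here is the coding distribution of Section \ref{se:block} and the channels on which it wins.
\end{remark}

Section \ref{se:defn} fixes notation and recalls the results that we use. Section \ref{se:block} analyses the coding distribution. Sections \ref{se:sym} and \ref{se:sum} prove the two theorems, and Section \ref{se:rel} compares the examples with the known classes. The single-letter calculations are in the Appendix.

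\section{Definitions and Notation}
\label{se:defn}

We consider discrete memoryless broadcast channels with $X\in\{0,1\}$ and two private messages. Only the marginal channels matter. Logarithms are natural, and $h$ is the binary entropy function. When $\p(X=1)=p$ we write
\[ I_Y(p)=I(X;Y),\qquad I_Z(p)=I(X;Z),\qquad D(p)=I_Y(p)-I_Z(p). \]
The capacities of the two channels are $C_Y$ and $C_Z$.

Marton's region $\cM_1$ consists of the nonnegative pairs satisfying
\begin{align}
R_1&\le I(U,W;Y),\qquad R_2\le I(V,W;Z),\nonumber\\
R_1+R_2&\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W)\label{eq:mar}
\end{align}
for some $(U,V,W)\to X\to(Y,Z)$. Let $\cM_n$ be Marton's region for $n$ uses of the channel, divided by $n$, and let $SR_n$ be its largest sum rate. Every $\cM_n$ is achievable \cite{mar79}. We use three further results.
\begin{itemize}
\item[(F1)] For binary $X$, we have $I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}$ whenever $(U,V)\to X\to(Y,Z)$ \cite{gjnw13}.
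\item[(F2)] For binary $X$, randomized time division achieves all of $\cM_1$ \cite{agn19}. That is, in \eqref{eq:mar} we may assume that for each value of $W$, either $U=X$ and $V$ is constant, or $V=X$ and $U$ is constant.
\item[(F3)] $SR_n=\min_{\la\in[0,1]}S_n(\la)$ \cite[Lemma 1]{ggny14}, where $nS_n(\la)$ is the maximum of the left side of \eqref{eq:dual} below with $\alpha=1$.
\end{itemize}
For $\alpha\ge1$ and $\la\in[0,1]$ put
\[ \Phi(U,V,X^n)=\alpha I(U;Y^n)+I(V;Z^n)-I(U;V)-(\alpha-\la)I(X^n;Y^n)-\la I(X^n;Z^n). \]
The chain rule gives
\begin{align}
&(\alpha-\la)I(W;Y^n)+\la I(W;Z^n)+\alpha I(U;Y^n|W)+I(V;Z^n|W)-I(U;V|W)\nonumber\\
&\qquad=(\alpha-\la)I(X^n;Y^n)+\la I(X^n;Z^n)+\sum_w\p(W=w)\,\Phi(U,V,X^n|W=w).\label{eq:dual}
\end{align}
For $n=1$, the two choices in (F2) give $\Phi=\la D$ and $\Phi=(1-\la)I_Z-(\alpha-\la)I_Y$, respectively.

We express equivocations through the increasing functions
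\[ g(y)=\log(1+y)+y\log(1+1/y),\qquad \phi(t)=\int_0^1\log(1+tu)\,du. \]
They satisfy $g(y)=\log y+1+\phi(1/y)$, $\log y\le g(y)\le2+\log^+y$, and $\log(1+t)-1\le\phi(t)\le\log(1+t)$. If a bit $U$ is observed through any channel, and $\Lambda$ denotes the posterior odds of $U=0$ against $U=1$, then
\begin{equation}
H(U|\text{output})=\p(U=1)\,\E[g(\Lambda)\mid U=1].\label{eq:equiv}
\end{equation}

Let $T$ be a large constant, and put $r=1/100$ and $N=400T$. For an integer $m\ge2$ define
\[ B_Y=\begin{cases}1&\text{w.p. }1-1/m,\\ e^{-2T}&\text{w.p. }1/m,\end{cases}\qquad
B_Z=\begin{cases}e^{-T/m}&\text{w.p. }1-r/m,\\ e^{-N}&\text{w.p. }r/m.\end{cases} \]

\begin{definition}
Draw $Y$ with input $X=1$, and let $A_Y=p(Y|0)/(\eps\,p(Y|1))$. Define $A_Z$ likewise. The broadcast channel is an {\em $(\eps,m)$-channel} if $Y$ has a set of {\em exceptional} outputs such that $A_Y\ge1$ on this set, and $A_Y$ has the law of $B_Y$ conditionally on its complement, and if the same holds for $Z$ and $B_Z$. With input $X=1$, we write
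\[ f_Y=\p(Y\text{ is exceptional}),\qquad L_Y=m\,\E[\log A_Y\,;\,Y\text{ is exceptional}], \]
and similarly $f_Z$ and $L_Z$.
\end{definition}

We measure an input probability $p$ by its odds $\rho=p/(1-p)$ or its {\em scaled odds} $\xi=\rho/\eps$. By \eqref{eq:equiv},
\begin{equation}
D(p)=p\,\big(\E\,g(A_Z/\xi)-\E\,g(A_Y/\xi)\big).\label{eq:D}
\end{equation}
Define $d(\xi)=m\big(\E\,g(B_Z/\xi)-\E\,g(B_Y/\xi)\big)$ and
\[ \kappa=rN-T-\frac{rT}m-r\in[2.9T,3T],\qquad \beta_*=2Te^{4-T},\qquad \la_*=\frac{re^{-N}}{10\beta_*}=\frac{e^{T-N}}{2000e^4T}. \]

\begin{claim}
\label{cl:d}
For all sufficiently large $T$ and all $m\ge2$:
\begin{enumerate}
\item $\xi d(\xi)\le\beta_*$ for all $\xi>0$; $d(\xi)\le0$ for $\xi\ge e^{4-T}$; and $d(e^{-3T/2})\ge T/4$.
\item $-d(e^{-N})\ge\kappa+r/2$; $-d(\xi)\le\kappa-r/2$ for $\xi\ge20e^{-N}$; and $-d(\xi)\le1.1T$ for $\xi\ge e^{-3T}$.
\end{enumerate}
\end{claim}

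The proof is in the Appendix. We fix $T$ large enough for Claim \ref{cl:d} and Lemma \ref{le:block}. Constants in $O(\cdot)$ may then depend on $T$, but not on $m$ or $\eps$.

\section{A multi-letter distribution that improves on randomized time division}
\label{se:block}

\begin{lemma}
\label{le:block}
For all sufficiently large $T$ there is $f_*>0$ with the following property. Consider an $(\eps,m)$-channel with $m(f_Y+f_Z)\le f_*$ and $L_Z\le30T$. Let $\alpha\ge1$ and $\la\in[\la_*,1]$, and let $\delta>0$ have scaled odds $\xi\le20e^{-N}$. Then there are $\pi\in(0,1)$ and $(U,V,X^m)$ with $\p(X_i=1)=(1-\pi)\delta+\pi$ for all $i$, such that
\[ \Phi(U,V,X^m)\ge(1-\pi)m\big[(1-\la)I_Z(\delta)-(\alpha-\la)I_Y(\delta)\big]+\pi\la\Big(\frac T{20}+L_Z-L_Y\Big). \]
\end{lemma}

\begin{proof}
Put $\mu=e^{-T/m}$, $\tau=(\frac{19}{20}-\frac1m)T$ and $\delta'=\xi/(\xi+\mu)$. Let $U$ be a bit with $\p(U=1)=\pi$, where
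\[ \frac\pi{1-\pi}=e^{-\tau}\big[(1-\delta)\eps(\xi+\mu)\big]^m. \]
Let $V=(V_1,\dots,V_m)$ be i.i.d.\ Bernoulli$(\delta)$ given $U=0$, and i.i.d.\ Bernoulli$(\delta')$ given $U=1$. Set $X_i=U\vee V_i$. Since $I(V;Z^m)-I(U;V)=I(X^m;Z^m|U)-I(U;V|Z^m)$, we have
\begin{align}
\Phi={}&(1-\pi)m\big[(1-\la)I_Z(\delta)-(\alpha-\la)I_Y(\delta)\big]\nonumber\\
&+\la\big[H(U|Z^m)-H(U|Y^m)\big]-I(U;V|Z^m).\label{eq:split}
\end{align}

Expectations in the rest of the proof are conditional on $U=1$. At either receiver the outputs then give i.i.d.\ ratios $A_1,\dots,A_m$, and the posterior odds of $U=0$ are
\[ \Lambda=e^\tau\prod_{i=1}^m\zeta_i,\qquad \zeta_i=\frac{\xi+A_i}{\xi+\mu}. \]
Let $\mathcal E$ be the event that some output is exceptional. An exceptional output has $A_i/2\le\zeta_i\le A_i/\mu$.

\medskip\noindent{\em Equivocation at $Z$.} A non-exceptional output is either {\em typical}, with $\zeta_i=1$, or {\em rare}, with $e^{-N}\le\zeta_i\le21e^{-N}/\mu<1$. All outputs are typical with probability at least $1-r-mf_Z$, and then $g(\Lambda)\ge\tau$. On $\mathcal E$ we use $g(\Lambda)\ge\sum_i\log\zeta_i$. The number of rare outputs, restricted to $\mathcal E$, has expectation at most $rmf_Z$. Hence \eqref{eq:equiv} gives
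\[ H(U|Z^m)/\pi\ge(1-r)\tau+L_Z-O(mf_Z). \]

\noindent{\em Equivocation at $Y$.} Here $\Lambda$ is at most $e^{\tau+T}$ times the product of the exceptional $A_i$. Off $\mathcal E$, one output with $A_i=e^{-2T}$ already forces $\Lambda\le2e^{\tau-T}\le1$. Using $g\le2+\log^+$, we get
\[ H(U|Y^m)/\pi\le2+(1-1/m)^m(\tau+T)+L_Y+O(mf_Y). \]
The quantity $(1-r)\tau-(1-1/m)^m(\tau+T)$ equals $0.083T$ for $m=2$ and exceeds $0.13T$ for $m=3$. For $m\ge4$ it exceeds $T/15$, because $\tau\ge0.7T$ and $(1-1/m)^m<0.368$. Therefore
\begin{equation}
\big[H(U|Z^m)-H(U|Y^m)\big]/\pi\ge T/15-2+L_Z-L_Y-O(f_*).\label{eq:gain}
\end{equation}

\noindent{\em The term $I(U;V|Z^m)$.} Output sequences that are impossible under $U=1$ contribute nothing. Given any other $z^m$ and $U=0$, the $V_i$ are independent with means $\delta_i=\xi/(\xi+A_i)=\delta'/\zeta_i$. Given $z^m$ and $U=1$ they have mean $\delta'$. Recall that $I(U;V)$ is at most the average divergence of the laws $p(v|u)$ from any fixed law. Take that law to be the one under $U=1$ off $\mathcal E$, and the one under $U=0$ on $\mathcal E$. With $\kl$ denoting binary divergence, this gives
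\[ I(U;V|Z^m)/\pi\le\E\Big[\Lambda\sum_i\kl(\delta_i\|\delta');\ \mathcal E^c\Big]+\E\Big[\sum_i\kl(\delta'\|\delta_i);\ \mathcal E\Big]. \]
Typical outputs contribute zero to both sums. We use $\kl(u\|v)\le u\log(u/v)$ for $u\ge v$, and $\kl(u\|v)\le-\log(1-v)$ for $u\le v$.

Off $\mathcal E$, a rare output has $\kl(\delta_i\|\delta')\le N$ and forces $\Lambda\le21e^{19T/20-N}$. So the first expectation is at most $21rNe^{19T/20-N}$.

On $\mathcal E$, a rare output has $\kl(\delta'\|\delta_i)\le\log21$. An exceptional one has $\kl(\delta'\|\delta_i)\le\delta'\log(A_i/\mu)$, where $\delta'\le20e^{T/2-N}$. So the second expectation is at most $20e^{T/2-N}L_Z+O(mf_Z)$. For large $T$ we conclude that
\begin{equation}
I(U;V|Z^m)/\pi\le21rNe^{19T/20-N}+600Te^{T/2-N}+O(f_*)\le\la_*+O(f_*).\label{eq:cost}
\end{equation}
Choose $f_*$ so that both $O(f_*)$ terms are at most $\la_*$. Substituting \eqref{eq:gain} and \eqref{eq:cost} in \eqref{eq:split} proves the lemma, since $\la\ge\la_*$ and $T/15-5\ge T/20$.
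\end{proof}

\section{A symmetric broadcast channel for which Marton's region is not the capacity region}
\label{se:sym}

\begin{theorem}
\label{th:sym}
There is a broadcast channel with a binary input, symmetric output alphabets of sizes $4$ and $5$, and $C_Y=C_Z$, for which $\cM_2$ contains a rate pair outside $\cM_1$.
\end{theorem}

Take $m=2$ and $\eps$ small, and let $K=\log(1/\eps)$. The outputs of $Y$ are the pairs $(s,j)$, where $s$ is a value of $B_Y$ and $j\in\{0,1\}$. The transition probabilities are
\[ p\big((s,x)\,|\,x\big)=c_Y\p(B_Y=s),\qquad p\big((s,1-x)\,|\,x\big)=c_Y\p(B_Y=s)\,\eps s, \]
where $c_Y$ is the normalizing constant. Thus $Y$ sees a mixture of two BSCs. The channel to $Z$ is built in the same way from $B_Z$, and its output is then erased with probability $\eta$. We choose $\eta$ so that $C_Z=C_Y=:C$. This is an $(\eps,2)$-channel whose exceptional outputs are the erasure and the pairs $(s,0)$. Put
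\[ \alpha'=1+\frac\kappa{2K},\qquad \beta=\max_pD(p),\qquad \gamma=\max_p\big[I_Z(p)-\alpha'I_Y(p)\big]. \]

\begin{claim}
\label{cl:sym}
For all small $\eps$ such an $\eta$ exists, and $f_Y,f_Z,L_Y,L_Z\to0$ as $\eps\to0$. Moreover $0<\beta\le\eps\beta_*$ and $\gamma\ge\eps re^{-N}/5$, and $\gamma$ is attained at some $\delta>0$ with scaled odds at most $20e^{-N}$.
\end{claim}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{th:sym}]
Set $\la=\gamma/(\beta+\gamma)$ and $\alpha=\la+(1-\la)\alpha'>1$. Since $\gamma/\beta\ge2\la_*$, we have $\la\ge\la_*$. The two single-letter values of $\Phi$ are $\la D$ and $(1-\la)(I_Z-\alpha'I_Y)$. They have the same maximum, $\la\beta=(1-\la)\gamma$.

\subsubsection*{The single-letter bound}
Add $\alpha-1$ times the bound on $R_1$ in \eqref{eq:mar} to the bound on $R_1+R_2$. Bound the minimum by $(1-\la)I(W;Y)+\la I(W;Z)$. By \eqref{eq:dual} and (F2), every pair in $\cM_1$ satisfies
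\begin{equation}
\alpha R_1+R_2\le\alpha C+\la\beta.\label{eq:one}
\end{equation}

\subsubsection*{The direct part}
Let $P_1$ be the distribution of $(U,V,X^2)$ given by Lemma \ref{le:block}. For small $\eps$ it has
\[ \Phi\ge2(1-\pi)\la\beta+\pi\la\,(T/20-o(1))>2\la\beta. \]
Two product distributions have $\Phi=2\la\beta$. In the first, $U=X^2$ is i.i.d.\ with a maximizer of $D$ as its mean, and $I(X^2;Y^2)>I(X^2;Z^2)$. In the second, $V=X^2$ is i.i.d.\ with mean $\delta$, and $I(X^2;Y^2)<I(X^2;Z^2)$. So we can mix $P_1$, with positive weight, with one of these two in such a way that
\[ I(X^2;Y^2|Q)=I(X^2;Z^2|Q), \]
where $Q$ is the mixing variable.

Let $M$ be independent and uniform on $\{0,1\}^2$. Transmit $X^2\oplus M$ and take $W=(Q,M)$. The transmitted pair is uniform. By symmetry, conditioning on $M$ only relabels the outputs. Hence $I(W;Y^2)=I(W;Z^2)$. Put
\[ 2R_1=I(U,W;Y^2),\qquad 2R_2=I(V;Z^2|W)-I(U;V|W). \]
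By \eqref{eq:dual}, $\alpha R_1+R_2>\alpha C+\la\beta$. As $R_1\le C$, this also shows that $R_2>0$. Thus $(R_1,R_2)$ belongs to $\cM_2$ and violates \eqref{eq:one}.
\end{proof}

\section{A broadcast channel for which randomized time division does not achieve the sum capacity}
\label{se:sum}

\begin{theorem}
\label{th:sum}
There is a broadcast channel with a binary input and output alphabets of sizes $4$ and $5$ such that $SR_m>SR_1$ for some $m$.
\end{theorem}

In Theorem \ref{th:sym}, the weight $\alpha>1$ kept the letters serving $Z$ very sparse. We now obtain the same effect from a rare, strongly misleading output at $Z$.

Take $m$ large, $\eps=m^{-2}$ and $f=4\kappa/(m\log m)$. Let $\sigma\in(0,\frac12)$ be a parameter. We specify the law of each likelihood ratio under $X=1$:
\[ \eps A_Y=\begin{cases}\eps B_Y&\text{w.p. }1-f,\\ 1&\text{w.p. }f,\end{cases}\qquad
\eps A_Z=\begin{cases}\eps B_Z&\text{w.p. }1-f,\\ \sigma&\text{w.p. }f/2,\\ \sqrt m&\text{w.p. }f/2.\end{cases} \]
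Each receiver has one output for each value of its ratio. The ratios have mean less than $1$, and one further output takes the remaining probability under $X=0$. This is an $(\eps,m)$-channel with $f_Y=f_Z=f$. As $m\to\infty$, with $\sigma$ bounded away from $0$,
\begin{equation}
mf\to0,\qquad L_Y=8\kappa,\qquad L_Z=9\kappa+o(1).\label{eq:L}
\end{equation}
The maximizer $p_0$ of $I_Y$ does not depend on $\sigma$. Let $\ell_\sigma$ be the tangent line to $D$ at $p_0$.

\begin{claim}
\label{cl:sum}
For all large $m$ there is $\sigma_0$, lying in a fixed compact subinterval of $(0,\frac12)$, such that:
\begin{enumerate}
\item The inequality $\ell_\sigma\ge D$ on $[0,1]$ holds for $\sigma=\sigma_0$, and fails for all $\sigma<\sigma_0$ close to $\sigma_0$.
\item $\ell_{\sigma_0}>0$ on $[0,1]$, and $m\,\ell_{\sigma_0}(1)=\kappa+o(1)$.
\item At $\sigma_0$, the number $\omega=\max_p\big[-D(p)/\ell_{\sigma_0}(p)\big]$ is at least $2\la_*$. It is attained at some $\delta>0$ with scaled odds at most $20e^{-N}$.
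\end{enumerate}
\end{claim}

The proof is in the Appendix.

\begin{proof}[Proof of Theorem \ref{th:sum}]
Let $\alpha=1$ and $\la_0=\omega/(1+\omega)\ge\la_*$. At $\sigma_0$ we have $-(1-\la_0)D(\delta)=\la_0\ell_{\sigma_0}(\delta)$. By Lemma \ref{le:block}, \eqref{eq:L} and Claim \ref{cl:sum}, for large $m$ there is a distribution of $(U,V,X^m)$ for which, with $\la=\la_0$ and $\sigma=\sigma_0$,
\begin{equation}
\Phi(U,V,X^m)-\sum_{i=1}^m\la_0\ell_{\sigma_0}\big(\p(X_i=1)\big)\ge\pi\la_0\,(T/20-o(1))>0.\label{eq:strict}
\end{equation}
Fix this $m$ and this distribution. We show that $SR_m>SR_1$ for all $\sigma<\sigma_0$ close enough to $\sigma_0$.

\subsubsection*{The single-letter sum rate}
Let $J_\la=I_Y-\la D=(1-\la)I_Y+\la I_Z$, which is strictly concave. Let $\psi_\la=\max\{\la D,-(1-\la)D\}$, with upper concave envelope $\hat\psi_\la$. By (F1) and \eqref{eq:dual},
\[ S_1(\la)=\max_p\big[J_\la(p)+\hat\psi_\la(p)\big]\ge C_Y. \]
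The maximizer $p_\la$ is unique and lies in $(0,1)$. The line $\ell$ through $(p_\la,\hat\psi_\la(p_\la))$ with slope $-J_\la'(p_\la)$ satisfies $\ell\ge\psi_\la$ and $S_1(\la)=\max(J_\la+\ell)$. We call it the {\em optimal line}. Both $S_1(\la)$ and $\ell$ are continuous in $(\la,\sigma)$. We need two properties.

\smallskip\noindent(a) {\em $S_1(\la)=C_Y$ if and only if $\la\ell_\sigma\ge\psi_\la$, and then the optimal line is $\la\ell_\sigma$.}

Indeed, $J_\la(p_0)+\la D(p_0)=C_Y$. So if $S_1(\la)=C_Y$, then $p_\la=p_0$, and the optimal line has value $\la D(p_0)$ and slope $\la D'(p_0)$ there. Conversely, $J_\la+\la\ell_\sigma$ is concave and stationary at $p_0$, where it equals $C_Y$.

It follows that at $\sigma_0$ we have $S_1(\la)=C_Y$ exactly when $\la\ge\la_0$. For $\sigma<\sigma_0$ close to $\sigma_0$ we have $S_1(\la)>C_Y$ for every $\la$. For $\la>0$ this is Part 1 of Claim \ref{cl:sum}, and for $\la=0$ it holds because $D$ takes negative values.

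\smallskip\noindent(b) {\em If $\la>0$ minimizes $S_1$ and $S_1(\la)>C_Y$, then the optimal line touches $-(1-\la)D$.}

Otherwise $\theta\ell\ge\psi_{\theta\la}$ for some $\theta\in(0,1)$. Since $J_{\theta\la}+\theta\ell=(1-\theta)I_Y+\theta(J_\la+\ell)$, we would get $S_1(\theta\la)\le(1-\theta)C_Y+\theta S_1(\la)<S_1(\la)$.

\subsubsection*{The direct part}
Suppose that $SR_m=SR_1$ for some $\sigma$, and let $\la$ minimize $S_m$. Since $S_m\ge S_1$, (F3) shows that $\la$ also minimizes $S_1$ and that $S_m(\la)=S_1(\la)$. So the $m$-fold product of a single-letter optimizer attains $S_m(\la)$.

Mix this product with weight $\theta$ of our fixed distribution, and include the mixing variable in $W$. Put $p_i=\p(X_i=1)$ under the fixed distribution. The gradient of mutual information at a product input is a sum of single-letter gradients. Hence the derivative of \eqref{eq:dual} at $\theta=0$ is
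\[ J_\la'(p_\la)\sum_i(p_i-p_\la)+\Phi(U,V,X^m)-m\ell(p_\la)=\Phi(U,V,X^m)-\sum_i\ell(p_i). \]
By optimality,
\begin{equation}
\Phi(U,V,X^m)\le\sum_i\ell(p_i).\label{eq:weak}
\end{equation}

Suppose now that $SR_m=SR_1$ along a sequence $\sigma\uparrow\sigma_0$. Pass to a subsequence on which the minimizers $\la$ converge, say to $\bar\la$. Along it $C_Y\le S_1(\la)\le S_1(1)\to C_Y$. By (a), $\bar\la\ge\la_0$ and the optimal lines converge to $\bar\la\ell_{\sigma_0}$. By (b) and compactness, $\bar\la\ell_{\sigma_0}$ touches $-(1-\bar\la)D$. As $\ell_{\sigma_0}>0$, this forces $\bar\la=\la_0$. The limit of \eqref{eq:weak} now contradicts \eqref{eq:strict}.
\end{proof}

\section{On the relationship with the known classes}
\label{se:rel}

The channel of Theorem \ref{th:sym} is c-symmetric in the sense of \cite{nai09}. Symmetry and a binary input therefore do not suffice for the optimality of Marton's bound once the dominance conditions of that paper are dropped.

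The channel of Theorem \ref{th:sum} lies just outside the reach of those conditions. At $\sigma_0$, the inequality $\ell_{\sigma_0}\ge D$ gives $I(U;Z)\le I(U;Y)$ for every $U$ when $\p(X=1)=p_0$. This is the essentially less noisy inequality at the capacity achieving input of $Y$. The standard outer bound $R_1+R_2\le I(V;Z)+I(X;Y|V)$ then shows that the sum capacity is $C_Y$, since $\max(I_Z+\ell_{\sigma_0})=C_Y$. An arbitrarily small change in $\sigma$ makes Marton's bound strictly suboptimal.

Weighted sum rates of $\cM_n$ are continuous in the channel. Both strict inequalities thus hold on open sets of binary input channels, which include channels with all transition probabilities positive.

The gaps obtained here are extremely small, and we have not determined the capacity region of either example. The question remains open for channels with binary outputs, including the binary skew-symmetric channel.

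\appendix
\section*{Appendix}

\begin{proof}[Proof of Claim \ref{cl:d}]
In this proof the constants in $O(\cdot)$ are absolute. Put
\[ k(t)=g(1/\xi)-g(e^{-t}/\xi)=t+\phi(\xi)-\phi(\xi e^t). \]
Then $k'(t)=\log(1+v)/v\in[1-v/2,1]$, where $v=\xi e^t$. So $k$ is increasing and concave, with $0\le k(t)\le\min\{t,g(1/\xi)\}$ for $t\ge0$. Also
\[ d(\xi)=k(2T)-(m-r)k(T/m)-rk(N). \]

{\em Part 1.} Write $y=1/\xi$ and $z=e^{-T/2}$. Monotonicity and concavity give
\[ d\le k(2T)-mk(T/m)\le g(y)-2k(T/2)=2g(zy)-g(y). \]
For large $T$ the right side is nonpositive whenever $y\le e^{T-4}$, as three cases show.
\begin{itemize}
\item If $y\le1$, then $g(zy)\le zy\,(1+T/2+\log(1+1/y))$, while $g(y)\ge y\log(1+1/y)$ and $\log(1+1/y)\ge\log2$.
\item If $1\le y\le e^{T/4}$, then $2g(zy)\le2g(e^{-T/4})\le g(1)\le g(y)$.
\item If $e^{T/4}\le y\le e^{T-4}$, then $2g(zy)\le4+2(\log y-T/2)^+\le\log y\le g(y)$.
\end{itemize}
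Together with $d\le2T$, this gives $\xi d(\xi)\le\beta_*$. At $\xi=e^{-3T/2}$ we have $d\ge(1-r)g(e^{3T/2})-g(e^{-T/2})-T\ge T/4$.

{\em Part 2.} For $\xi\ge e^{-3T}$ we have $-d\le T+rg(1/\xi)\le1.1T$. For $\xi\le e^{-3T}$ and $t\le2T$ we have $k(t)=t(1-O(e^{-T}))$. Hence, in this range,
\[ -d(\xi)=\kappa+r\big(1-\phi(\xi e^N)\big)+O(Te^{-T}). \]
It remains to note that $\phi(1)<0.4$ and $\phi(20)>2$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:sym}]
By symmetry it suffices to consider $p\le\frac12$. We have
\[ H(X|Y)=c_Y\,\E\big[p\,g(\eps B_Y/\rho)+(1-p)\,g(\eps B_Y\rho)\big]. \]
For $K^{-3}\le p\le\frac12$ this equals $\eps(K+O(\log K))\,\E B_Y$. The same holds for $Z$ before erasure. Since $\Delta=\E B_Y-\E B_Z>0$, the required $\eta$ exists and equals $\eps\Delta K/\log2+O(\eps\log K)$. Thus $f_Y,f_Z=O(\eps K)$ and $L_Y,L_Z=O(\eps K^2)$.

For $K^{-3}\le p\le\frac14$ we obtain
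\[ D(p)=-\eps\Delta K\big(1-h(p)/\log2\big)+O(\eps\log K)<0. \]
On $[\frac14,\frac34]$ we have $D''=\eta h''+O(\eps)<0$. As $D$ is symmetric and $D(\frac12)=0$, we conclude that $D\le0$ on $[K^{-3},\frac12]$.

Next write $g(A/\xi)=1-\log\xi+[\log A+\phi(\xi/A)]$. For $p\le\frac12$ the bracket is $O(K)$ at every output. So \eqref{eq:equiv} and \eqref{eq:D}, with $h(p)=p\,g(1/\rho)$, give uniformly for $0<p\le\frac12$
\[ D(p)/p=d(\xi)/2+O(\eps K^2),\qquad I_Y(p)/p=K-\log(1+\xi)+O(1). \]
By Claim \ref{cl:d} and $p\le\eps\xi$, we have $D\le\eps\beta_*/2+O(\eps/K)$ for $p\le K^{-3}$. Also $D>0$ at $\xi=e^{-3T/2}$. Hence $0<\beta\le\eps\beta_*$.

The same two estimates give
\[ \frac{I_Z(p)-\alpha'I_Y(p)}p=\frac12\Big[-d(\xi)-\kappa+\frac{\kappa\log(1+\xi)}K\Big]+O(1/K). \]
At $\xi=e^{-N}$ this is at least $r/4-o(1)$, which proves the bound on $\gamma$. For $20e^{-N}\le\xi\le1$ it is at most $-r/4+o(1)$. For $1\le\xi\le\eps^{-1/2}$ it is at most $\frac12(1.1T-\kappa/2)+o(1)<0$.

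Finally, if $\xi\ge\eps^{-1/2}$ then $p\ge\sqrt\eps/2$. Here $-D\le H(X|Y)=O(\eps K)$, while $(\alpha'-1)I_Y\ge\kappa pC/K$ by concavity. So $I_Z-\alpha'I_Y$ is negative whenever $\xi\ge20e^{-N}$ and $p\le\frac12$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:sum}]
By \eqref{eq:D},
\begin{equation}
\frac{D(p)}p=\frac{1-f}m\,d(\xi)+f\big(c+F(\rho)\big),\label{eq:Dsum}
\end{equation}
where
\[ c=\tfrac12\log(\sigma\sqrt m),\qquad F(\rho)=\tfrac12\phi(\rho/\sigma)+\tfrac12\phi(\rho/\sqrt m)-\phi(\rho). \]
Note that $mfc=\kappa+o(1)$.

{\em The shape of $F$.} We have $F(\rho)=\rho^{-1}\int_0^\rho j(v)\,dv$, with
\[ j(v)=\frac12\log\frac{(1+v/\sigma)(1+v/\sqrt m)}{(1+v)^2}. \]
The derivative $j'(v)$ has the sign of $(\sigma+\sqrt m-2\sigma\sqrt m)-(\sigma+\sqrt m-2)v$, which is first positive and then negative. Since $\rho^2F'(\rho)=\int_0^\rho vj'(v)\,dv$, the function $F$ first increases and has at most one critical point, at which $F''<0$. Also $F(0+)=0$ and $c+F(\infty)=0$. Hence $c+F\ge0$ everywhere.

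The limit $F_\infty(\rho)=\frac12\phi(\rho/\sigma)-\phi(\rho)$ has the same unimodality and nondegeneracy, because its $j'$ has the sign of $1-2\sigma-v$. Moreover
\[ F_\infty'(1)=\tfrac12\big[2\log2-1-\sigma\log(1+1/\sigma)\big]. \]
This is strictly decreasing in $\sigma$ and vanishes at some $\sigma_\infty\in(0,\frac12)$. For $\sigma=\sigma_\infty$, the point $\rho=1$ is therefore the unique maximizer of $F_\infty$, and it is nondegenerate.

{\em The tangent line.} Write $\ell_\sigma(p)=ap+b$. On compact subsets of $(0,1)$, the function $d(\xi)/m$ and its first two derivatives in $p$ are $O(\eps\log(1/\eps))=o(f)$. Thus $(D(p)-fcp)/f\to pF_\infty(\rho)$ in $C^2$ on such sets, uniformly for $\sigma$ near $\sigma_\infty$. Also $p_0\to\frac12$, because $I_Y\to h$ uniformly. In particular $b/f\to-F'_\infty(1)$ and $a=fc+O(f)$.

At $\sigma_\infty$, the tangent to $pF_\infty(\rho)$ at $\frac12$ is $pF_\infty(1)$. It lies strictly above that function elsewhere in $(0,1)$, and the contact is nondegenerate. So there is a short interval $[\sigma_-,\sigma_+]$ around $\sigma_\infty$ on which, for all large $m$:
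\begin{itemize}
\item $\ell_\sigma\ge D$ on $[\frac14,\frac34]$;
\item $F$ increases on $(0,\frac13]$, and $a\ge f(c+F(\frac13))$;
\item $F$ decreases on $[3,\infty)$, and $\ell_\sigma(p)\ge pf(c+F(3))$ for $p\ge\frac34$.
\end{itemize}
Since $d(\xi)\le0$ for $p\ge\frac34$, the first and third items give $\ell_\sigma\ge D$ on $[\frac14,1]$. Hence $\ell_\sigma\ge D$ on $[0,1]$ if and only if
\[ b\ge\beta(\sigma):=\max_{p\le1/4}\,[D(p)-ap]. \]
By \eqref{eq:Dsum}, the second item and Claim \ref{cl:d}, we have $\beta(\sigma)\le\eps\beta_*/m=o(f)$. At $\xi=e^{-3T/2}$ we have $D(p)/p-a\ge(1-f)T/(4m)-O(f)>0$, so $\beta(\sigma)>0$.

The limit of $b/f$ is negative at $\sigma_-$ and positive at $\sigma_+$. Let $\sigma_0$ be the least point of $[\sigma_-,\sigma_+]$ with $b\ge\beta(\sigma)$. Then $\sigma_0>\sigma_-$, and by continuity $0<b=\beta(\sigma_0)\le\eps\beta_*/m$. Together with $ma=\kappa+o(1)$, this proves Parts 1 and 2.

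{\em Part 3.} At $\xi=e^{-N}$, Claim \ref{cl:d} and \eqref{eq:Dsum} give $-mD(p)\ge\eps e^{-N}(r/2-o(1))$, while $m\ell_{\sigma_0}(p)\le2\eps\beta_*$. Hence $\omega\ge re^{-N}/(5\beta_*)=2\la_*$.

For $p>\frac14$, the inequality $c+F\ge0$ gives $-D(p)\le g(3\eps)=o(1/m)$, while $\ell_{\sigma_0}(p)\ge\kappa/(5m)$. So a maximizer $\delta$ satisfies $\delta\le\frac14$. There $F\ge0$, and $D(\delta)<0$ implies $-d(\xi)\ge\kappa-o(1)$. By Claim \ref{cl:d}, $\xi<20e^{-N}$.
\end{proof}

\end{document}
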